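\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{thm}

\def\ass{\operatorname{Ass}}
\def\cokernel{\operatorname{Coker}}
\def\D{\mathcal{D}}
\def\depth{\operatorname{depth}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\g{\mathrm{G}}
\def\ge{\geqslant}
\def\grade{\operatorname{grade}}
\def\H{\operatorname{H}}
\def\height{\operatorname{ht}}
\def\Hom{\operatorname{Hom}}
\def\id{\mathrm{id}}
\def\le{\leqslant}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\P{\mathfrak{P}}
\def\q{\mathfrak{q}}
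\def\QQ{\mathbb{Q}}
\def\rank{\operatorname{rank}}
\def\RG{\mathbf{R}\Gamma}
\def\ss{\mathrm{S}}
\def\Syz{\mathsf{Syz}}
\def\syz{\mathsf{\Omega}}
\def\tf{\mathsf{TF}}
\def\Tor{\operatorname{Tor}}
\def\tr{\operatorname{\mathsf{Tr}}}
\def\zz{\boldsymbol{z}}

\begin{document}
\title{On direct summands of $n$-syzygy modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $R$ be a commutative noetherian ring.
We study when the category $\Syz_n(R)$ of $n$-syzygy modules is closed under direct summands.
If $R$ is local of depth $t$, then closedness for a single $n\ge t+2$ forces $R$ to have type one; we deduce this from an affirmative answer to a question of Dey and Takahashi.
It forces $R$ to be Gorenstein if $R$ is Cohen--Macaulay, or if $R$ is excellent and $t\le1$.
For an excellent Cohen--Macaulay $\QQ$-algebra and any $n\ge2$, we prove that closedness is equivalent to $R$ being Gorenstein in codimension $n-2$.
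\end{abstract}
\maketitle

\section{Introduction}

In the stable module theory of Auslander and Bridger \cite{AB}, the $n$-syzygy modules are studied together with the $n$-torsionfree ones.
The latter are defined by the vanishing of Ext modules, so their direct summands are again $n$-torsionfree.
The former are defined by the existence of an exact sequence, and a direct summand need not inherit such a sequence.
Over a commutative noetherian ring, the two notions agree exactly when every localization of depth at most $n-2$ is Gorenstein; see \cite{AB,M,MTT}.
It is natural to ask whether this is the only situation in which direct summands of $n$-syzygy modules are $n$-syzygy.

Let $R$ be a commutative noetherian ring, and let $\Syz_n(R)$ and $\tf_n(R)$ be the categories of finitely generated $n$-syzygy and $n$-torsionfree $R$-modules.
When $R$ is local, we write $k$ for its residue field, $d$ for its dimension, $t$ for its depth and $r=\dim_k\Ext_R^t(k,R)$ for its type.
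Dey and Takahashi \cite[Theorem 4.5]{DT} proved that $\syz^tk\in\Syz_{t+2}(R)$ if and only if $r=1$.
They concluded that a Cohen--Macaulay local ring is Gorenstein if and only if $\Syz_{t+2}(R)$ is closed under direct summands \cite[Theorem 1.2]{DT}.
For $n>t+2$ they handled certain rings with quasi-decomposable maximal ideal and Burch rings \cite[Propositions 4.8 and 4.11]{DT}.
They asked whether $\syz^nk\in\Syz_{n+2}(R)$ for some $n\ge t$ always implies $r=1$ \cite[Question 4.7]{DT}.
Later Otake showed that $\syz^tk\in\tf_{t+2}(R)$ if and only if $r=1$ \cite{O1}, and gave a criterion for a direct summand of an $n$-syzygy module to be $n$-torsionfree \cite{O2}.

Our first result answers the question of Dey and Takahashi in a sharper form.
It is part of Theorem \ref{residue}.

\begin{thm}\label{1-1}
Let $R$ be a local ring, and let $n\ge0$ and $c\ge1$ be integers.
Then $(\syz^nk)^{\oplus c}$ belongs to $\Syz_{n+2}(R)$ if and only if $n\ge t$ and $r$ divides $c$.
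\end{thm}

This extends conditions (5) and (6) of \cite[Theorem 1.2]{DT} to all higher syzygies.
Next we turn to the Cohen--Macaulay hypothesis in those conditions.
Syzygies of $k$ cannot remove it: Liu and Lyle \cite{LL} recently found a local ring of dimension one and depth zero over which $k$ is $n$-syzygy for every $n$.
We construct other direct summands and obtain the following theorem, which combines Corollaries \ref{typeone}, \ref{lowdepth} and \ref{charp}.

\begin{thm}\label{1-2}
Let $R$ be a local ring such that $\Syz_n(R)$ is closed under direct summands for some $n\ge t+2$.
Then $R$ has type one.
Moreover, $R$ is Gorenstein in each of the following cases.
\begin{enumerate}[\rm(1)]
\item
$R$ is Cohen--Macaulay.
\item
$R$ is a Nagata ring (e.g., an excellent ring) and $t\le1$.
\item
$R$ is an $F$-finite isolated singularity of prime characteristic and $d\ne t+1$.
\end{enumerate}
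\end{thm}

The bound $n\ge t+2$ is optimal, and over a Gorenstein ring $\Syz_n(R)$ is closed under direct summands for all $n$.
Our third result, proved as Corollary \ref{global}, has no lower bound on $n$ in terms of the depth, and the ring need not be local.

\begin{thm}\label{1-3}
Let $R$ be a Nagata ring and $n\ge2$.
Assume that $R$ contains $\QQ$ or $\dim R\le n-1$.
Assume also that $R$ satisfies Serre's condition $(\ss_{n-1})$ or $n\le3$.
Then the following are equivalent.
\begin{enumerate}[\rm(1)]
\item
The category $\Syz_n(R)$ is closed under direct summands.
\item
One has $\Syz_n(R)=\tf_n(R)$.
\item
The ring $R_\p$ is Gorenstein for every prime ideal $\p$ with $\depth R_\p\le n-2$.
\end{enumerate}
\end{thm}

The new implication here is (1) $\Rightarrow$ (3).
For an excellent Cohen--Macaulay $\QQ$-algebra, the theorem determines all $n$ for which $\Syz_n(R)$ is closed under direct summands.
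One would like the Gorenstein conclusion of Theorem \ref{1-2} to hold for every local ring.
We do not prove this.
Among Nagata local rings, the case left open is that of rings of type one and depth at least two which satisfy $(\ss_2)$ and are not Cohen--Macaulay.

The paper is arranged as follows.
Section 2 fixes notation.
In Section 3 we show that any syzygy of a module determines its Betti numbers in all degrees above $t$, and deduce Theorem \ref{1-1}.
The starting point is a computation of Bass numbers that goes back to Lescot \cite{L}.
In Section 4 we construct direct summands from normalizations, and prove Theorems \ref{1-2}(2) and \ref{1-3}.
In Section 5 we treat rings of higher depth by means of local cohomology, and prove Theorem \ref{1-2}(3).

\section{Preliminaries}

This section collects the definitions and elementary facts used later.

\begin{conv}
All rings are commutative and noetherian.
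Modules are finitely generated, apart from injective modules, local cohomology modules and localizations.
Complexes are indexed homologically, and $\H^i=\H_{-i}$.
\end{conv}

\begin{nota}
\begin{enumerate}[(1)]
\item
We write $M\approx N$ if $M\oplus P\cong N\oplus Q$ for some projective modules $P,Q$.
We write $\syz^lM$ for an $l$th syzygy in a projective resolution of $M$.
Over a local ring we use the minimal free resolution, so that $M\approx N$ implies $\syz M\cong\syz N$.
\item
A module $X$ belongs to $\Syz_n(R)$ if there is an exact sequence $0\to X\to P_{n-1}\to\cdots\to P_0$ with all $P_i$ projective.
In this case $X\approx\syz^nM$ for some $M$, and $X_\p\in\Syz_n(R_\p)$ for every prime ideal $\p$.
A module $X$ belongs to $\tf_n(R)$ if $\Ext_R^i(\tr X,R)=0$ for $1\le i\le n$, where $\tr$ is the Auslander transpose.
\item
The ring $R$ satisfies $(\ss_n)$ if $\depth R_\p\ge\min\{n,\height\p\}$ for all primes $\p$.
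Recall that $\grade\p=\min\{\depth R_\P\mid\P\supseteq\p\}$; see \cite[Proposition 1.2.10]{BH}.
\item
The only property of a Nagata ring $R$ that we use is that the normalization of $R/\p$ is a finite $R$-module for each prime ideal $\p$.
Excellent rings, and in particular complete local rings, are Nagata.
\end{enumerate}
\end{nota}

\begin{dfn}
Let $(R,\m,k)$ be local.
We denote by $\D(R)$ the class of complexes $C$ such that $\bigoplus_i\H_i(C)$ is finitely generated and $\H_i(C)=0$ for $i>0$.
It contains the modules, placed in degree zero.
For $C\in\D(R)$ with minimal free resolution $(F,\partial)$, we put
\begin{gather*}
\beta_i(C)=\rank F_i=\dim_k\Tor_i^R(C,k),\qquad\mu^i(C)=\dim_k\Ext_R^i(k,C),\\
\depth C=\inf\{i\mid\mu^i(C)\ne0\},\qquad\syz^lC=\cokernel\partial_{l+1}\quad(l\ge0).
\end{gather*}
Up to a shift, $F_{\ge l}$ is the minimal free resolution of $\syz^lC$.
Hence $\syz^lC=\syz^l(\syz^0C)$ belongs to $\Syz_l(R)$.
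Also, $\H_0(C)$ is a submodule of $\syz^0C$.
If $C$ is a module, then $\syz^lC$ has its usual meaning and $\beta_i(C)=0$ for $i<0$.
\end{dfn}

\begin{rem}\label{known}
If $R_\p$ is Gorenstein whenever $\depth R_\p\le n-2$, then $\Syz_n(R)=\tf_n(R)$; see \cite[Proposition (4.21)]{AB} or \cite[Theorem 43]{M}.
In this case $\Syz_n(R)$ is closed under direct summands, because $\tf_n(R)$ is.
\end{rem}

The next lemma is the argument of \cite[Lemma 4.4(2)]{DT}, stated in the generality we need.

\begin{lem}\label{dual}
Let $\zz=z_1,\dots,z_h$ be an $R$-sequence, where $h\ge0$, and put $\overline R=R/(\zz)$.
Let $0\to A\to\overline R^{\oplus a}\to\overline R^{\oplus b}\to L\to0$ be exact, and let $l\ge h$.
Then every $l$th syzygy of the $R$-module $A$ belongs to $\Syz_{l+2}(R)$, and $\syz^lA\approx\syz^{l+2}L$.
This applies to $A=\Hom_{\overline R}(N,\overline R)$ for each $\overline R$-module $N$.
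\end{lem}

\begin{proof}
Let $B$ be the image of the middle map, and fix projective resolutions of $A$, $B$ and $L$ over $R$.
The horseshoe lemma gives exact sequences
$$
0\to\syz^lA\to P\to\syz^lB\to0,\qquad0\to\syz^lB\to Q\to\syz^lL\to0,
$$
where $P$ and $Q$ are $l$th syzygies of $\overline R^{\oplus a}$ and $\overline R^{\oplus b}$.
They are projective, since $\overline R$ has projective dimension at most $h$.
Splicing these sequences with the resolution of $L$ proves the first assertion.
For the last one, dualize a free presentation of $N$ over $\overline R$.
\end{proof}

\section{Betti numbers and syzygies of the residue field}

Throughout this section, $(R,\m,k)$ is a local ring of depth $t$ and type $r$.
We first compute the initial Bass numbers of a syzygy.
For modules, this is the low degree part of Lescot's description of the Bass series of syzygies \cite{L}.
We include the short proof.

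\begin{lem}\label{bass}
Let $C\in\D(R)$ and $l\ge1$.
For $i\le l+\depth C-1$ one has
$$
\mu^i(\syz^lC)\le\sum_{j\ge0}\beta_{l-1-j}(C)\,\mu^{i-j}(R),
$$
and equality holds for $i\le l+\depth C-2$.
\end{lem}

\begin{proof}
Let $F$ be the minimal free resolution of $C$, and put $P=F_{<l}$.
The exact sequence $0\to P\to F\to F_{\ge l}\to0$ induces exact sequences
$$
\Ext_R^{i-l}(k,C)\to\Ext_R^i(k,\syz^lC)\to\Ext_R^{i-l+1}(k,P)\to\Ext_R^{i-l+1}(k,C).
$$
The middle map is injective if $i-l<\depth C$, and bijective if $i-l+1<\depth C$.

Let $I$ be an injective resolution of $R$.
As $P$ is a bounded complex of finite free modules, $P\otimes_RI$ is an injective resolution of $P$, and
$$
\Hom_R(k,P\otimes_RI)\cong P\otimes_R\Hom_R(k,I)\cong(P\otimes_Rk)\otimes_k\Hom_R(k,I).
$$
The differential of $P\otimes_Rk$ is zero.
Hence $\Ext_R^{i-l+1}(k,P)$ has dimension $\sum_{u<l}\beta_u(C)\mu^{i-l+1+u}(R)$, which is the sum in the statement.
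\end{proof}

The relations in the lemma form a triangular system, which can be solved for the Betti numbers.

\begin{thm}\label{betti}
Let $s\ge0$, let $C\in\D(R)$ satisfy $\depth C\ge s-1$, and let $M$ be an $R$-module.
Suppose that $\syz^lC\approx\syz^{l+s}M$ for some $l\ge0$.
Then
$$
\beta_i(M)=\beta_{i-s}(C)\ \text{ for all $i\ge t+2$},\qquad\beta_{t+1}(M)\le\beta_{t+1-s}(C).
$$
\end{thm}

\begin{proof}
Increasing $l$, we may assume that $l\ge t+2$ and $\syz^lC\cong\syz^{l+s}M$.
Then $\beta_i(M)=\beta_{i-s}(C)$ for $i\ge l+s$.
Put $e_j=\beta_{l+s-1-j}(M)-\beta_{l-1-j}(C)$ for $j\ge0$.
We apply Lemma \ref{bass} to $\syz^{l+s}M$ and to $\syz^lC$, using $\depth M\ge0$ and $\depth C\ge s-1$.
This gives
$$
\sum_{j\ge0}e_j\,\mu^{i-j}(R)\
\begin{cases}
=0&\text{if }i\le l+s-3,\\
\le0&\text{if }i=l+s-2.
\end{cases}
$$
We have $\mu^u(R)=0$ for $u<t$ and $\mu^t(R)=r>0$.
Taking $i=t,t+1,\dots$ in turn, we get $e_j=0$ for $0\le j\le l+s-3-t$, and $e_j\le0$ for $j=l+s-2-t$.
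These are the remaining assertions.
\end{proof}

\begin{cor}\label{invariance}
Let $M$ and $N$ be $R$-modules with $\syz^lM\approx\syz^lN$ for some $l\ge0$.
Then $\beta_i(M)=\beta_i(N)$ for all $i>t$.
\end{cor}

\begin{proof}
Apply Theorem \ref{betti} with $s=0$, and then exchange $M$ and $N$.
\end{proof}

We shall compare a hypothetical module having $\syz^nk$ as its $(n+2)$nd syzygy with the module $L$ of the next lemma.

\begin{lem}\label{model}
Suppose that $R$ is not regular.
Then there is an $R$-module $L$ such that $\syz^{n+2}L\approx(\syz^nk)^{\oplus r}$ for all $n\ge t$, and $\beta_{t+1}(L)=1+r\beta_{t-1}(k)$.
\end{lem}

\begin{proof}
By prime avoidance, there is an $R$-sequence $\zz=z_1,\dots,z_t$ which is linearly independent modulo $\m^2$.
Put $\overline R=R/(\zz)$.
Its socle is $k^{\oplus r}$, and it lies in $\m\overline R$ because $R$ is not regular.
A system of generators of $\m$ defines a map $\overline R\to\overline R^{\oplus e}$ whose kernel is the socle.
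Let $B$ be its image and $L$ its cokernel, so that we have exact sequences
\begin{equation}\label{two}
0\to k^{\oplus r}\xrightarrow{f}\overline R\to B\to0,\qquad0\to B\xrightarrow{g}\overline R^{\oplus e}\to L\to0.
\end{equation}
Lemma \ref{dual} gives $\syz^{n+2}L\approx(\syz^nk)^{\oplus r}$ for $n\ge t$.

We recall why the map $\Tor^R(\overline R,k)\to\Tor^R(k,k)$ is injective.
Lift $\overline R\to k$ to a chain map $\phi\colon K\to G$ from the Koszul complex of $\zz$ to the minimal free resolution of $k$.
The map $\phi_0$ is bijective.
Suppose that $\phi_{i-1}$ is split injective, and let $u\in K_i$ satisfy $\phi_i(u)\in\m G_i$.
Then $\phi_{i-1}(\partial u)\in\m^2G_{i-1}$, so $\partial u\in\m^2K_{i-1}$.
The choice of $\zz$ forces $u\in\m K_i$.
Thus $\phi_i\otimes k$ is injective, that is, $\phi_i$ is split injective.

The composites of $f$ and $g$ with the surjections $\overline R\to k$ and $\overline R^{\oplus e}\to k^{\oplus e}$ are zero.
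By the previous paragraph, $\Tor^R(f,k)=0$ and $\Tor^R(g,k)=0$.
As $\beta_t(\overline R)=1$ and $\beta_{t+1}(\overline R)=0$, the long exact sequences of \eqref{two} yield $\beta_{t+1}(L)=\beta_t(B)=1+r\beta_{t-1}(k)$.
\end{proof}

We now reach the main result of this section.

\begin{thm}\label{residue}
For integers $n\ge0$ and $c\ge1$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item
The module $(\syz^nk)^{\oplus c}$ belongs to $\Syz_{n+2}(R)$.
\item
There is an $R$-module $M$ with $(\syz^nk)^{\oplus c}\approx\syz^{n+2}M$.
\item
One has $n\ge t$, and $r$ divides $c$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (1) $\Rightarrow$ (2) is clear.

(3) $\Rightarrow$ (1):
Let $\overline R$ be the quotient of $R$ by a maximal $R$-sequence.
Then $k^{\oplus c}\cong\Hom_{\overline R}(k^{\oplus c/r},\overline R)$, and Lemma \ref{dual} applies.

(2) $\Rightarrow$ (3):
If $n<t$, then the depth lemma gives $\depth\syz^nk=n$, while $R$ and $\syz^{n+2}M$ have depth greater than $n$.
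This contradicts (2), so $n\ge t$.
If $R$ is regular, then $r=1$.
Otherwise, take $L$ as in Lemma \ref{model}.
Then
$$
\syz^{n+2}(M^{\oplus r})\approx(\syz^nk)^{\oplus cr}\approx\syz^{n+2}(L^{\oplus c}).
$$
Corollary \ref{invariance} gives $r\beta_{t+1}(M)=c\,(1+r\beta_{t-1}(k))$.
Hence $r$ divides $c$.
\end{proof}

\begin{cor}\label{typeone}
Suppose that $\syz^nk\in\Syz_{n+2}(R)$ for some $n\ge0$, or that $\Syz_n(R)$ is closed under direct summands for some $n\ge t+2$.
Then $R$ has type one.
In particular, $R$ is Gorenstein if it is Cohen--Macaulay.
\end{cor}

\begin{proof}
The first case is Theorem \ref{residue} with $c=1$.
In the second case, the same theorem gives $(\syz^{n-2}k)^{\oplus r}\in\Syz_n(R)$.
Hence $\syz^{n-2}k\in\Syz_n(R)$, and we are in the first case.
\end{proof}

\section{Direct summands arising from normalizations}

In this section we replace the residue field by modules over the normalization of $R/\p$.
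This allows us to detect both the type of $R_\p$ and the failure of Serre's conditions.
We begin with a rank count.

\begin{lem}\label{rank}
Let $R$ be local and $\q\in\ass R$.
Let $Z$ and $Z'$ be $R$-modules such that $Z_\q$ is free and $\syz^lZ\approx\syz^lZ'$ for some $l$.
Then $Z'_\q$ is free, and
$$
\rank Z'_\q-\rank Z_\q=\sum_{i\ge0}(-1)^i\bigl(\beta_i(Z')-\beta_i(Z)\bigr),
$$
where almost all terms of the sum are zero.
\end{lem}

\begin{proof}
Increasing $l$, we may assume $\syz^lZ\cong\syz^lZ'$.
This module is free at $\q$, so $Z'_\q$ has finite projective dimension.
Since $\depth R_\q=0$, it is free.
Now localize at $\q$ the first $l$ steps of the minimal free resolutions of $Z$ and $Z'$, and compare the alternating sums of ranks.
\end{proof}

The following proposition is the obstruction we use for rings that are not Cohen--Macaulay.

\begin{prop}\label{obstruction}
Let $R$ be a local ring of depth $t\le1$.
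Let $Y$ be a nonzero $R$-module of positive depth which is annihilated by an $R$-sequence of length $t$.
Then there is no $R$-module $M$ and no $l\ge0$ such that $\syz^lY\approx\syz^{l+2}M$.
\end{prop}

\begin{proof}
Suppose that $M$ and $l$ exist.
Theorem \ref{betti} with $s=2$ gives
$$
\beta_{i+2}(M)=\beta_i(Y)\ \text{ for $i\ge t$},\qquad\beta_{t+1}(M)\le\beta_{t-1}(Y).
$$
If $t=0$, then $\beta_1(M)=0$.
So $M$ is free and $\beta_0(Y)=\beta_2(M)=0$, a contradiction.

Let $t=1$ and $\q\in\ass R$.
Then $Y_\q=0$.
By Lemma \ref{rank}, the module $(\syz^2M)_\q$ is free of rank $\beta_2(M)-\beta_0(Y)\le0$, so it is zero.
As $\syz^2M$ embeds in a free module and $\q$ is arbitrary, we get $\syz^2M=0$.
Therefore $\beta_1(Y)=\beta_3(M)=0$.
Thus $Y$ is a nonzero free module annihilated by a nonzerodivisor, which is absurd.
\end{proof}

Next we construct the direct summands to which Theorem \ref{residue} and Proposition \ref{obstruction} will be applied.

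\begin{lem}\label{summand}
Let $A$ be a ring and $\p\in\ass A$.
Let $\kappa$ be the fraction field of $A/\p$, and let $r$ be the type of $A_\p$.
Assume that the normalization $S$ of $A/\p$ is finite over $A$.
\begin{enumerate}[\rm(1)]
\item
There are an $A$-module $N$ and a torsionfree $S$-module $X$ of rank $r$ such that $X$ is a direct summand of $\Hom_A(N,A)$.
\item
If the integer $r$ is a unit in $A/\p$, or if $\dim A/\p\le1$, then $S$ is a direct summand of $\Hom_A(N,A)$ for some $A$-module $N$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $V=\Hom_A(S,A)$.
For each $S$-module $N$, adjunction gives
\begin{equation}\label{adj}
\Hom_A(N,A)\cong\Hom_S(N,V).
\end{equation}
Since $S\otimes_AA_\p=\kappa$, the space $W=V\otimes_S\kappa\cong\Hom_{A_\p}(\kappa,A_\p)$ has dimension $r$.

(1) Put $X=\Hom_S(\Hom_S(V,S),S)$, and regard it as a submodule of $W$.
For each height one prime $\q$ of $S$, the ring $S_\q$ is a discrete valuation ring and $X_\q$ is the image of $V_\q$ in $W$.
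Moreover, $X$ is the intersection of these $X_\q$ inside $W$, since $X$ is reflexive and $S$ is normal; see \cite[Chapter VII, \S4.2]{B}.

Put $N=\Hom_S(X,V)$, so that $N\otimes_S\kappa=\End_\kappa(W)$.
Define $S$-linear maps
$$
X\xrightarrow{\ \delta\ }\Hom_S(N,V)\xrightarrow{\ \varepsilon\ }W,\qquad\delta(x)(u)=u(x),\quad\varepsilon(f)=(f\otimes\kappa)(\id_W).
$$
Then $\varepsilon\delta$ is the inclusion of $X$ in $W$.
We claim that $\varepsilon$ takes values in $X$.
Let $f\in\Hom_S(N,V)$, and let $\q$ be a height one prime of $S$.
As $X_\q$ is free, the surjection $V_\q\to X_\q$ has a section $\sigma\in\Hom_{S_\q}(X_\q,V_\q)=N_\q$.
The image of $\sigma$ in $N\otimes_S\kappa$ is $\id_W$.
Hence $\varepsilon(f)$ is the image in $W$ of $f_\q(\sigma)\in V_\q$, and so lies in $X_\q$.
This proves the claim.
Thus $\delta$ is split injective, and \eqref{adj} finishes the proof.

(2) Each $f\in\End_S(V)$ is integral over $S$.
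Hence so are the eigenvalues of $f\otimes\kappa$, and the trace of $f\otimes\kappa$ belongs to $S$.
The composite of the homothety map $S\to\End_S(V)$ with this trace map is multiplication by $r$.
If $r$ is a unit, then $S$ is a direct summand of $\End_S(V)$, which is isomorphic to $\Hom_A(V,A)$ by \eqref{adj}.

It remains to consider the case where $r\ge2$ and $\dim A/\p\le1$.
Then $S$ is a field or a Dedekind domain, and the module $X$ in (1) is projective of rank at least two.
By the theorem of Steinitz, $S$ is a direct summand of $X$.
\end{proof}

\begin{thm}\label{nagata}
Let $R$ be a Nagata ring.
Suppose that $\Syz_n(R)$ is closed under direct summands for some $n\ge2$.
\begin{enumerate}[\rm(1)]
\item
The ring $R$ satisfies $(\ss_1)$.
If $n\ge3$, then it satisfies $(\ss_2)$.
\item
Let $\p$ be a prime ideal with $\grade\p=\depth R_\p\le n-2$.
If the type of $R_\p$ is a unit in $R/\p$, or if $\dim R/\p\le1$, then $R_\p$ has type one.
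\end{enumerate}
\end{thm}

\begin{proof}
We first make an observation.
Let $\zz$ be an $R$-sequence of length $h\le n-2$, and put $\overline R=R/(\zz)$.
Let $Y$ be a direct summand of $\Hom_{\overline R}(N,\overline R)$ for some $\overline R$-module $N$.
By Lemma \ref{dual}, the module $\syz_R^{n-2}Y$ is a direct summand of an object of $\Syz_n(R)$, so it belongs to $\Syz_n(R)$.
Localizing, we get:
\begin{equation}\label{local}
\text{for each prime $\P$ there is an $R_\P$-module $M$ with }\syz_{R_\P}^{n-2}(Y_\P)\approx\syz_{R_\P}^nM.
\end{equation}

(1) Let $h\in\{0,1\}$ with $h\le n-2$, and assume that $R$ satisfies $(\ss_h)$; this is automatic for $h=0$.
It suffices to show that $R$ satisfies $(\ss_{h+1})$.
If not, there is a prime ideal $\P$ with $\depth R_\P=h<\height\P$.
By $(\ss_h)$, the localization at each prime containing $\P$ has depth at least $h$.
So $\P$ contains an $R$-sequence $\zz$ of length $h$.
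Let $\p\subseteq\P$ be a minimal prime of $(\zz)$.
Then $\p\ne\P$, because $\height\p\le h$.

Apply Lemma \ref{summand}(1) to $\overline R$ and $\p\overline R$, and let $Y$ be the resulting module $X$.
It is nonzero and torsionfree over $R/\p$.
Hence $Y_\P$ is nonzero, has positive depth and is annihilated by $\zz$.
Now \eqref{local} contradicts Proposition \ref{obstruction} for the ring $R_\P$.

(2) Take an $R$-sequence $\zz$ in $\p$ of length $\depth R_\p$.
Then $\p\overline R\in\ass\overline R$, and $\overline R_\p$ has the same type as $R_\p$.
By Lemma \ref{summand}(2), we may take $Y$ to be the normalization of $R/\p$.
Then $Y_\p$ is the residue field of $R_\p$.
The assertion follows from \eqref{local} with $\P=\p$ and Theorem \ref{residue} with $c=1$.
\end{proof}

We can now prove Theorems \ref{1-2}(2) and \ref{1-3}.

\begin{cor}\label{lowdepth}
Let $R$ be a Nagata local ring of depth $t\le1$, and let $n\ge t+2$.
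Then $\Syz_n(R)$ is closed under direct summands if and only if $R$ is Gorenstein.
\end{cor}

\begin{proof}
The ``if'' part is Remark \ref{known}.
For the converse, Theorem \ref{nagata}(1) shows that $R$ satisfies $(\ss_{t+1})$.
Hence $t\ge\min\{t+1,\dim R\}$, which means that $R$ is Cohen--Macaulay.
Apply Corollary \ref{typeone}.
\end{proof}

\begin{cor}\label{global}
Under the assumptions of Theorem \ref{1-3}, its three conditions are equivalent.
\end{cor}

\begin{proof}
Remark \ref{known} gives (3) $\Rightarrow$ (2) $\Rightarrow$ (1).
Assume (1).
Then $R$ satisfies $(\ss_{n-1})$, by hypothesis or by Theorem \ref{nagata}(1).
So every prime of depth at most $n-2$ has height at most $n-2$, and every prime $\p$ of height at most $n-2$ satisfies $\grade\p=\depth R_\p=\height\p$.
Let $\p$ be such a prime.
If $R$ contains $\QQ$, or if $\dim R/\p\le1$, then Theorem \ref{nagata}(2) shows that the Cohen--Macaulay ring $R_\p$ has type one, so it is Gorenstein.

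In the remaining case, $\dim R\le n-1$ and $\dim R/\p\ge2$.
Choose a prime $\P\supseteq\p$ with $\dim R/\P=1$.
Then $\height\P\le n-2$, so $R_\P$ is Gorenstein by the previous case.
Hence so is its localization $R_\p$.
\end{proof}

\begin{ex}
Let $k$ be a field.
\begin{enumerate}[(1)]
\item
Let $R$ be a Cohen--Macaulay local ring which is not Gorenstein, but is Gorenstein on the punctured spectrum.
By Remark \ref{known} and Corollary \ref{typeone}, the category $\Syz_n(R)$ is closed under direct summands if and only if $n\le t+1$.
Thus the bound in Theorem \ref{1-2} cannot be lowered.
\item
Let $R=k[\![x,y,z]\!]/(xy,xz)$.
It is shown in \cite[Section 4]{DT} that $\Syz_n(R)$ is not closed under direct summands for $n\ge4$.
Corollary \ref{lowdepth} shows that it is not closed for $n=3$ either.
It is closed for $n\le2$, as $R$ is reduced.
\item
Let $R$ be the completion of one of the rings of Liu and Lyle \cite[Theorem B]{LL}.
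It has dimension one and depth zero, and every syzygy of $k$ lies in $\Syz_n(R)$ for all $n$.
Nevertheless, Corollary \ref{lowdepth} shows that $\Syz_n(R)$ is not closed under direct summands for any $n\ge2$.
\end{enumerate}
\end{ex}

\section{Local cohomology and rings of higher depth}

In this section $(R,\m,k)$ is a local ring of arbitrary depth $t$.
We show that closedness under direct summands prevents modules from having small local cohomology relative to their rank.
The following lemma adapts to complexes a splitting argument of Takahashi \cite[Proposition 2.2]{T}.

\begin{lem}\label{koszul}
Let $s\ge0$, and let $C\in\D(R)$ satisfy $\depth C\ge s$.
Assume that $\syz^0C$ is locally free on the punctured spectrum.
Then $\syz^0C$ is a direct summand of $\syz^sW$ for some $W\in\D(R)$.
\end{lem}

\begin{proof}
For $0\le i\le s$ we construct $W_i\in\D(R)$ with $\depth W_i\ge s-i$, such that $\syz^iW_i$ is locally free on the punctured spectrum and has $\syz^0C$ as a direct summand.
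Put $W_0=C$.
Suppose that $i<s$ and that $W=W_i$ has been constructed.
Let $F$ be its minimal free resolution.

We have $\Hom_R(k,\H_0(W))\cong\Ext_R^0(k,W)=0$, and $\Ext_R^1(\syz^iW,\syz^{i+1}W)$ has finite length.
So there is an element $x\in\m$ which acts injectively on $\H_0(W)$ and annihilates this Ext module.
Let $W_{i+1}$ be the mapping cone of $x\colon F\to F$.
It is a minimal complex of free modules, it belongs to $\D(R)$, and its depth is at least $s-i-1$.
Its differential is $(u,v)\mapsto(\partial u+xv,-\partial v)$.
Regarding $\syz^{i+1}W$ as a submodule of $F_i$, we get
$$
\syz^{i+1}W_{i+1}\cong(\syz^{i+1}W\oplus F_i)\big/\{(xw,-w)\mid w\in\syz^{i+1}W\}.
$$
This is the middle term of the pushout of $0\to\syz^{i+1}W\to F_i\to\syz^iW\to0$ along multiplication by $x$.
That pushout splits by the choice of $x$.
Hence $\syz^{i+1}W_{i+1}\cong\syz^iW\oplus\syz^{i+1}W$, which has the required properties.
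\end{proof}

\begin{thm}\label{cohomology}
Suppose that $\Syz_n(R)$ is closed under direct summands for some $n\ge t+2$.
Let $Y$ be an $R$-module which is locally free on the punctured spectrum, and assume that $\H_\m^i(Y)$ has finite length for all $i\le t+1$.
Then for each $\q\in\ass R$ with $\q\ne\m$, one has
$$
\rank Y_\q\le\sum_{i=2}^{t+1}\beta_{i-2}(k)\,\ell_R(\H_\m^i(Y)).
$$
In particular, no nonzero module of depth at least $t+2$ is locally free on the punctured spectrum.
\end{thm}

\begin{proof}
Let $T=\tau^{\le t+1}\RG_\m(Y)$ be the truncation with cohomology $\H_\m^i(Y)$ in degrees $i\le t+1$.
Complete the natural morphism $T\to Y$ to an exact triangle $T\to Y\to C\to T[1]$.
Since $\H^0(T)\to Y$ is injective, $C$ belongs to $\D(R)$.
As $\RG_\m(C)\cong\tau^{\ge t+2}\RG_\m(Y)$, we have $\depth C\ge t+2$.

Let $\p\ne\m$ be a prime ideal.
Then $C_\p\cong Y_\p$ in the derived category.
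So the localized free resolution of $C$ is split exact in negative degrees, and $(\syz^0C)_\p$ is the direct sum of $Y_\p$ and a free module.
Thus $Z=\syz^0C$ is locally free on the punctured spectrum, and $\rank Y_\q\le\rank Z_\q$.

By Lemma \ref{koszul}, the module $\syz^{n-t-2}C$ is a direct summand of an object of $\Syz_n(R)$.
Hence $\syz^{n-t-2}C\approx\syz^nM$ for some module $M$.
Put $Z'=\syz^{t+2}M$.
Theorem \ref{betti} with $s=t+2$ shows that $\beta_i(Z')=\beta_i(Z)$ for all $i\ge0$ and that $\beta_{t+1}(M)\le\beta_{-1}(C)$.
By Lemma \ref{rank}, the module $Z'_\q$ is free of the same rank as $Z_\q$.
Since $Z'$ embeds in $R^{\oplus\beta_{t+1}(M)}$, we obtain
$$
\rank Y_\q\le\rank Z'_\q\le\beta_{t+1}(M)\le\beta_{-1}(C).
$$
The triangle gives an injection $\Tor_{-1}^R(C,k)\to\Tor_{-2}^R(T,k)$.
Filtering $T$ by its cohomology modules, and these by composition series, we get
$$
\beta_{-1}(C)\le\sum_{i=2}^{t+1}\dim_k\Tor_{i-2}^R(\H_\m^i(Y),k)\le\sum_{i=2}^{t+1}\beta_{i-2}(k)\,\ell_R(\H_\m^i(Y)).
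$$
This proves the inequality.

Finally, let $Y\ne0$ have depth at least $t+2$ and be locally free on the punctured spectrum.
Its support contains a nonmaximal prime, and hence a minimal prime $\q\ne\m$ of $R$.
For this $\q$ the left side of the inequality is positive and the right side is zero, which is impossible.
\end{proof}

In prime characteristic, the Frobenius map supplies modules to which the theorem applies.

\begin{cor}\label{charp}
Let $R$ be an $F$-finite local ring of prime characteristic $p$ and dimension $d$, which is regular on the punctured spectrum.
Suppose that $\Syz_n(R)$ is closed under direct summands for some $n\ge t+2$.
Then either $R$ is Gorenstein, or $d=t+1\ge3$.
\end{cor}

\begin{proof}
The ring $R$ is excellent by \cite{K2}.
In view of Corollaries \ref{typeone} and \ref{lowdepth}, it suffices to rule out the case where $t\ge2$ and $d\ge t+2$.
In that case $R$ is a normal domain by Serre's criterion, and its completion is a normal domain with an isolated singularity.
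By local duality, $\H_\m^i(R)$ has finite length for $i<d$, and in particular for $i\le t+1$.

Let $Y$ be $R$ viewed as an $R$-module through the $e$th iterate of the Frobenius map, and put $\alpha=[k:k^{p^e}]$.
By theorems of Kunz \cite{K1,K2}, the module $Y$ is locally free on the punctured spectrum and has rank $\alpha p^{ed}$.
Moreover, $\ell_R(\H_\m^i(Y))=\alpha\,\ell_R(\H_\m^i(R))$ for $i<d$.
Theorem \ref{cohomology} gives
$$
p^{ed}\le\sum_{i=2}^{t+1}\beta_{i-2}(k)\,\ell_R(\H_\m^i(R))
$$
for all $e\ge1$.
The right side does not depend on $e$, which is a contradiction.
\end{proof}

We close with the problem that our results leave open.

\begin{ques}\label{open}
Let $R$ be a ring and $n\ge2$.
If $\Syz_n(R)$ is closed under direct summands, must $\Syz_n(R)=\tf_n(R)$?
In particular, is a local ring Gorenstein whenever $\Syz_n(R)$ is closed under direct summands for some $n\ge t+2$?
\end{ques}

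\begin{rem}
Suppose that a Nagata $\QQ$-algebra $R$ gives a negative answer to the first question.
Let $h$ be the least depth of a localization $R_\p$ that is not Gorenstein.
Then $h\le n-2$ by Remark \ref{known}.
The ring $R$ satisfies $(\ss_h)$, so each prime of depth $h$ has grade $h$.
By Theorem \ref{nagata}(2), every localization of depth $h$ has type one.
Hence those that are not Gorenstein are not Cohen--Macaulay, and Theorem \ref{nagata}(1) gives $h\ge2$.
For such rings, then, the question amounts to whether closedness under direct summands implies $(\ss_{n-1})$ when $n\ge4$.
\end{rem}

\end{document}
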